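# Pole of $T_{ccs}$ from symmetries and unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the pole of the doubly charmed strange tetraquark $T_{ccs}$ by imposing superflavor and light-flavor symmetries on the Hamiltonian instead of on the masses. Inside a radius $R$ we allow any number of compact states, any color mixing and any closed channels. There we assume only that a strange antiquark costs between the mesonic value, 102 MeV, and the baryonic value, 183 MeV. We derive a necessary and sufficient condition, in terms of the nonstrange amplitude, for a complex energy to be a possible strange pole. We also show that $T_{cc}$ has a strange partner on the real axis whenever its compact probability $Z$ is small and the long-range force is attractive and flavor symmetric. For $Z\le 8\%$, which with the lattice effective range corresponds to $R\lesssim0.7$ fm, the partner is a virtual or weakly bound state with $3969\le M(T_{ccs})\le3978$ MeV. For $R\le1$ fm and the long-range forces considered, a pole at the earlier symmetry prediction of 4047 MeV must be wider than 75 MeV, compared with the predicted $42\pm24$ MeV.

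**Keywords:** superflavor symmetry, flavor symmetry, doubly heavy tetraquark, $R$ matrix, virtual state

## I. INTRODUCTION

Many exotic hadrons lie close to a two-hadron threshold, where compact multiquark configurations mix with the continuum. The clearest example is $T_{cc}^+$, with quark content $cc\bar u\bar d$, whose pole lies 360 keV below the $D^{*+}D^0$ threshold [1]. Light-flavor symmetry places it in a triplet with a strange isodoublet $T_{ccs}$, which has not been observed.

Predictions for $T_{ccs}$ differ widely. Compact-diquark estimates give 4106 MeV [2] and 4156 MeV [3], while a recent meson-exchange model finds a bound state at 3972.9 MeV for its reference cutoff [4]. One lattice calculation found a level slightly below threshold [5]. A lattice scattering analysis at $m_\pi\simeq280$ MeV found no nearby pole [6]. A threshold cusp has been predicted in the related $D^*D_s^*$ channel [7].

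Symmetries can reduce this model dependence. Superflavor symmetry [8] relates a color-antitriplet heavy diquark to a heavy antiquark. Tanaka, Yamaguchi and Harada [9] combined it with the measured mass and width of $T_{cc}^+$ and obtained
$$M(T_{ccs})=4047\pm11\ \text{MeV},\qquad \Gamma(T_{ccs})=42\pm24\ \text{MeV}. \tag{1}$$
They assigned the superflavor splitting to the whole state and computed the width at tree level. However, the splitting applies only to the compact component, and an $S$-wave pole near threshold does not follow its bare level [10,11]. The same effect causes the Thomas–Ehrman shift in mirror nuclei [12].

In this work we ask what the symmetries imply when the continuum is treated exactly and the short-distance dynamics is unknown. We use $R$-matrix theory [13] and obtain two results which, to our knowledge, are new. The first is an existence theorem for a real pole, with a bound that the one-level model saturates. The second determines exactly which complex poles are possible. It is akin to Wigner's causality bound [14], but it connects two different flavor channels. In matrix theory the corresponding set is a Hermitian structured pseudospectrum, known to admit an eigenvalue-minimization formula [15]. Here we express it through scattering data, so that the inner Hamiltonian is not needed.

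Section II solves the one-level model and shows why it is insufficient. Section III derives the general relations, Sec. IV applies them to $T_{ccs}$, and Sec. V summarizes.

## II. SIMPLE POLE RELATION FROM SUPERFLAVOR AND LIGHT-FLAVOR SYMMETRIES

We consider the $S$-wave, $J^P=1^+$ channel that is antisymmetric in light flavor. Its heavy and light spins are $(S_{cc},j)=(1,0)$ and $(0,1)$, whereas the symmetric combination of $D^*D_s$ and $DD_s^*$ has $(1,1)$. The two combinations do not mix when these spins are conserved, so we keep one open channel in each sector. We neglect $D$ waves, the $D^*$ width, and threshold splittings of a few MeV. The mean strange threshold is
$$M_{\rm th}=3978.2\ \text{MeV},$$
which is 102.4 MeV above the nonstrange one.

Energies are measured from the respective thresholds, in units where $E=k^2$. Then $1\ \text{fm}^{-2}=20.12$ MeV. The difference in reduced mass is absorbed by rescaling the strange radial coordinate by 1.3%. The $T_{cc}$ pole is at $k=i\gamma$. We take $\gamma=0.215\ \text{fm}^{-1}$, the mean of its binding momenta in the two charge channels.

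**Table I.** Cost of replacing a light quark by a strange quark [16,17].

| Hadrons | Difference [MeV] |
|---|---|
| $D_s-D$ | 101.1 |
| $D_s^*-D^*$ | 103.6 |
| $\Omega_{cc}-\Xi_{cc}$ | 104.3 |
| $\Xi_c'-\Sigma_c$ | 125 |
| $\Xi_b-\Lambda_b$ | 174.9 |
| $\Xi_c-\Lambda_c$ | 182.6 |

Following Refs. [3,18], we interpolate the last two entries of Table I linearly in the inverse heavy mass, to a color source of mass $2m_c$. With $m_c=1270$ MeV and $m_b=4180$ MeV, the splitting of the compact state is 177 MeV. Relative to threshold, the compact level therefore rises by
$$\Delta\simeq75\ \text{MeV}\simeq3.7\ \text{fm}^{-2}.$$

Now take one compact level with a pointlike, flavor-symmetric coupling to the mesons, as in the decay Lagrangian of Ref. [9]. Summing the meson loops gives the standard form [10,11]
$$k\cot\delta=-\gamma-N(k^2+\gamma^2),\qquad Z=\frac{2\gamma N}{1+2\gamma N}.$$
Here $N>0$ is inversely proportional to the squared bare coupling, and $Z$ is the compact probability of $T_{cc}$. In the strange sector, $k^2$ on the right is replaced by $k^2-\Delta$. With $y=\gamma+ik$, the pole condition $k\cot\delta=ik$ becomes
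$$Zy^2-2\gamma y+Z\Delta=0. \tag{2}$$

For $Z\le\gamma/\sqrt\Delta\simeq0.11$ the roots are real, and the partner is a bound or virtual state. For larger $Z$,
$$M-M_{\rm th}=\Delta-\gamma^2\frac{1+(1-Z)^2}{Z^2},\qquad \Gamma=4\gamma\,\frac{1-Z}{Z}\sqrt{\Delta-\frac{\gamma^2}{Z^2}}. \tag{3}$$
The squared physical coupling of $T_{cc}$ is proportional to $1-Z$. Using it in a tree-level width misses the factor $1/Z$.

Equation (3) reproduces the central values in Eq. (1) for $Z\simeq0.43$. The LHCb line shape does not exclude this value [1]. However, it implies an effective range $r_e=-2N\simeq-3.5$ fm, while lattice QCD near the physical point gives [19]
$$r_e=1.12(3)\binom{+3}{-8}\ \text{fm}. \tag{4}$$
The one-level model cannot produce a positive $r_e$ at all. We therefore need relations that allow forces of finite range, as well as further compact states such as those with a color-sextet diquark.

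## III. IMPROVED POLE RELATIONS

We divide space at a meson separation $R$ and make three assumptions.

1. For $r>R$ the open channel obeys $-u''+vu=Eu$ with a real short-range potential $v$. In the strange sector the potential is $v_s$.
2. The inner Hamiltonians of the two sectors are $H$ and $H+W$, where $W$ is Hermitian and $W_-\le W\le W_+$.
3. $T_{cc}$ is the lowest state in its channel.

The inner space contains the open channel at $r<R$, all compact states, and all closed channels, the latter enclosed in a box of arbitrary size. The operator $W$ need not be small or local, and it need not commute with $H$. In Sec. II it was $\Delta$ times the projector on one level.

We use the usual $R$-matrix setting [13]. The symbol $H$ denotes the inner Hamiltonian with no boundary condition, and $\psi(R)$, $\psi'(R)$ refer to the open-channel component. Scalar products are taken over the inner space. Green's identity is
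$$\langle\chi,H\psi\rangle-\langle H\chi,\psi\rangle=\chi'(R)^*\psi(R)-\chi(R)^*\psi'(R). \tag{5}$$
Imposing $\psi'(R)=b\,\psi(R)$, with $b$ real or infinite, gives a self-adjoint operator $H_b$. It is bounded below and has a discrete spectrum.

Let $u_E$ solve $Hu_E=Eu_E$, and let $L(E)=u_E'(R)/u_E(R)$. Then
$$\frac1{L(E)}=\sum_j\frac{|g_j|^2}{\epsilon_j-E},\qquad \sum_j|g_j|^2=\infty, \tag{6}$$
where $\epsilon_j$ are the levels of $H_{b=0}$ and $g_j$ are their boundary amplitudes. The second sum diverges by completeness. We assume that no level decouples exactly from the open channel, so the levels of $H_b$ are the solutions of $L(E)=b$. With $u_E(R)=1$, Eq. (5) gives
$$(E'-E^*)\langle u_E,u_{E'}\rangle=L(E)^*-L(E'). \tag{7}$$
In particular, $L$ decreases between its poles. It is fixed by $v$ and the $DD^*$ phase shift.

Let $f_k\sim e^{ikr}$ be the outgoing solution in the potential $v_s$, and put $\Lambda(k)=f_k'(R)/f_k(R)$. A strange pole at $z=k^2$ means a nonzero solution of
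$$(H+W-z)\psi=0,\qquad \psi'(R)=\Lambda(k)\,\psi(R). \tag{8}$$

### A. Real poles

Write $k=-i\kappa$, so that $\kappa<0$ is a bound state and $\kappa>0$ a virtual state. Let $\phi$ be the $T_{cc}$ wave function, normalized over all space and real for $r\ge R$. We define
$$Z=\langle\phi,\phi\rangle,\qquad \sigma=\langle\phi,W\phi\rangle\le ZW_+,\qquad L_0=L(-\gamma^2),\qquad N=\frac{Z}{\phi(R)^2}.$$

Let $e(b)$ be the lowest level of $H_b+W$, which is continuous in $b$. The quadratic form of $H_b$ depends on $b$ only through the term $-b|\psi(R)|^2$. Using $\phi$ as a trial function therefore gives
$$e(b)\le-\gamma^2+\frac\sigma Z-\frac{b-L_0}{N}. \tag{9}$$

The function $L$ has no pole below $-\gamma^2$. Such a pole would be a level of $H_\infty$, and its wave function, extended by zero, would have a lower energy than $T_{cc}$. Hence $\phi$ is the ground state of $H_{L_0}$. Setting $W=0$ and $b=L(E)$ in Eq. (9), we also find
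$$L(E)\le L_0-N(E+\gamma^2)\qquad\text{below the first pole of }L. \tag{10}$$

Now let $v_s=v$ and $W\ge0$. Every zero of
$$G(\kappa)=e\big(\Lambda(-i\kappa)\big)+\kappa^2$$
solves Eq. (8). Since $\Lambda(i\gamma)=L_0$, we have $G(-\gamma)\ge0$. By Eq. (9), $G(\kappa_+)\le0$ whenever
$$\Lambda(-i\kappa_+)\ge L_0+N\left(\kappa_+^2-\gamma^2+\sigma/Z\right). \tag{11}$$
If Eq. (11) holds and $\Lambda(-i\kappa)$ is finite on $[-\gamma,\kappa_+]$, that interval contains a pole.

For an attractive potential, $v\le0$, we can eliminate $v$ altogether. Take $\kappa\ge-\gamma$, and suppose first that $f_{-i\kappa}$ has no node at $r\ge R$. This holds at $\kappa=-\gamma$ because $\phi$ is the ground state. The function $h_\kappa=f_{-i\kappa}'/f_{-i\kappa}-\kappa$ satisfies
$$h_\kappa'=v-2\kappa h_\kappa-h_\kappa^2,\qquad h_\kappa(r)=\int_r^\infty e^{2\kappa(r'-r)}\left(|v|+h_\kappa^2\right)dr'\ge0.$$
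The difference $D=h_\kappa-h_{-\gamma}$ obeys
$$(ID)'=-2(\kappa+\gamma)\,h_{-\gamma}\,I\le0,\qquad I=\exp\int_R^r(2\kappa+h_\kappa+h_{-\gamma})\,dr'.$$
Since $ID$ vanishes at infinity, $D\ge0$. With $y=\kappa+\gamma$, it follows that
$$Y\equiv f_{-i\kappa}'/f_{-i\kappa}-\phi'/\phi\ge y.$$

The radial equations give $(\phi^2Y)'=\phi^2(\kappa^2-\gamma^2-Y^2)$. Integrating over $r>R$, where $\phi$ has probability $1-Z$, we obtain
$$\phi(R)^2\left[\Lambda(-i\kappa)-L_0\right]\ge(1-Z)(y^2-\kappa^2+\gamma^2)=2\gamma(1-Z)\,y.$$
Inserting this in Eq. (9) yields
$$Z\,G(\kappa)\le Zy^2-2\gamma y+\sigma. \tag{12}$$
Thus $G$ has a zero no later than the smaller root of the right-hand side.

If a node appears before $\kappa$ reaches that root, it must enter at $r=R$, because nodes are simple and cannot come from infinity. Then $\Lambda\to+\infty$, so $G\to-\infty$ by Eq. (9), and $G$ has a zero even earlier. We have proved the following.

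**Relation 1.** *Let $W\ge0$, $v_s=v\le0$ and $Z\sigma\le\gamma^2$. Define*
$$\kappa_*=\frac{\gamma-\sqrt{\gamma^2-Z\sigma}}{Z}-\gamma, \tag{13}$$
*and suppose that $r\,e^{2\max(\kappa_*,0)r}v$ is integrable. Then the strange channel has a real pole with $-\gamma\le\kappa\le\kappa_*$.*

For $\sigma=Z\Delta$, the right-hand side of Eq. (12) is the polynomial in Eq. (2). The one-level model therefore saturates the bound. At given $Z$ and $\sigma$, neither additional states nor an attractive long-range force can push $\kappa$ beyond its one-level value.

### B. Complex poles

We next determine all complex energies $z=E_r-i\eta$, with $\eta=\Gamma/2>0$, that solve Eq. (8) for some admissible $W$. Here $v_s$ may differ from $v$, and $W_-$ may be negative. Put
$$c=\tfrac12(W_++W_-),\qquad d=\tfrac12(W_+-W_-),\qquad E_0=E_r-c,\qquad \Lambda(k)=Q+iP.$$

*Eliminating $W$.* A solution of Eq. (8) has $\psi(R)\ne0$, since $H_\infty+W$ has a real spectrum. We normalize it so that
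$$\psi(R)=1,\qquad \psi'(R)=\Lambda. \tag{14}$$
Equation (5) gives $\text{Im}\langle\psi,H\psi\rangle=-P$. Equation (8) reads $(W-c)\psi=w$, where $w=-(H-E_0+i\eta)\psi$.

A Hermitian $W-c$ of norm at most $d$ with this property exists if and only if $\langle\psi,w\rangle$ is real and $\|w\|\le d\|\psi\|$ [20]. Necessity is clear. For sufficiency, take $\|w\|/\|\psi\|$ times the reflection that exchanges the two unit vectors, or $W=c$ if $w=0$. Written out, the two conditions are
$$\|\psi\|^2=P/\eta,\qquad \|(H-E_0)\psi\|^2\le(d^2+\eta^2)\,P/\eta. \tag{15}$$
So $z$ is possible exactly when some $\psi$ satisfies Eqs. (14) and (15). In particular, $P>0$.

*A minimum problem.* Define
$$\Theta(E)=\frac{L(E)-\Lambda^*}{L(E)-\Lambda}.$$
On the real axis $\Theta=e^{2i\vartheta}$, where $\cot\vartheta=(L-Q)/P$. We choose $\vartheta$ continuous, so that it increases strictly and without bound. Let
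$$\Phi(s)=\vartheta(E_0+s)-\vartheta(E_0-s),$$
and let $s_*$ solve $\Phi(s_*)=\pi$. For real $x<s_*^2$ we minimize
$$F_x(\psi)=\|(H-E_0)\psi\|^2-x\|\psi\|^2$$
subject to Eq. (14).

Let $u_\pm$ and $L_\pm$ denote $u_E$ and $L(E)$ at $E=E_0\pm\sqrt x$. The combination
$$\psi_x=a_+u_++a_-u_-,\qquad a_+=\frac{L_--\Lambda}{L_--L_+},\qquad a_-=\frac{\Lambda-L_+}{L_--L_+}$$
satisfies Eq. (14) and $(H-E_0)^2\psi_x=x\psi_x$. The denominator is nonzero for $x<0$ by Eq. (7), and for $0<x<s_*^2$ because $0<\Phi<\pi$. At $x=0$ and at poles of $L_\pm$ the singularities are removable, so $\psi_x$ is continuous in $x$.

Any other candidate is $\psi_x+\chi$ with $\chi(R)=\chi'(R)=0$. The cross terms vanish by Eq. (5), so
$$F_x(\psi_x+\chi)=F_x(\psi_x)+F_x(\chi).$$
For $x\le0$, clearly $F_x(\chi)\ge0$. For $x=s^2$, note that $\chi$ lies in the domain of $H_b$ with $b=L_-$. Since $\Phi(s)<\pi$, this operator has no level in the open interval $(E_0-s,E_0+s)$, and again $F_x(\chi)\ge0$. The minimum is therefore $m(x)=F_x(\psi_x)$.

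We evaluate it with Eq. (7). For $x=s^2$,
$$m=-4s^2\,\text{Re}\big(a_+^*a_-\langle u_+,u_-\rangle\big)=2s\,\frac{(L_--Q)(L_+-Q)+P^2}{L_--L_+}=2sP\cot\Phi(s). \tag{16}$$
For $x=-t^2$,
$$m=2t^2\sum_\pm|a_\pm|^2\|u_\pm\|^2=t\,\frac{|L_+-Q|^2+P^2}{|\text{Im}\,L_+|}=2tP\,\frac{1+|\Theta(E_0+it)|^2}{1-|\Theta(E_0+it)|^2}. \tag{17}$$

*Necessity.* Equation (15) implies
$$m(x)\le(d^2+\eta^2-x)\,P/\eta\qquad\text{for all }x<s_*^2. \tag{18}$$

*Sufficiency.* Assume $P>0$ and Eq. (18), and let $n(x)=\|\psi_x\|^2$. Minimality gives $m(x')\le m(x)-(x'-x)n(x)$ for all $x,x'<s_*^2$. Since $n$ is continuous, $m'=-n$.

As $x\to s_*^2$, Eq. (16) gives $m\to-\infty$, so $n$ takes arbitrarily large values. As $t\to\infty$, Eq. (6) gives $1/L_+\to0$ and $t\,\text{Im}(1/L_+)\to\infty$. Then $m(-t^2)/t^2\to0$ by Eq. (17), so $n$ also takes arbitrarily small values.

Hence $n(x)=P/\eta$ at some $x$. At that point Eq. (18) says that $\psi_x$ satisfies Eq. (15), which proves sufficiency.

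Inserting Eqs. (16) and (17) in Eq. (18) gives the final form.

**Relation 2.** *The energy $z=E_r-i\eta$ is a strange pole for some Hermitian $W$ with $W_-\le W\le W_+$ if and only if $\Lambda$ is finite, $P>0$, and for all $s,t>0$*
$$\vartheta(E_0+s)-\vartheta(E_0-s)\ge\arctan\frac{s-d}{\eta}+\arctan\frac{s+d}{\eta}, \tag{19}$$
$$|\Theta(E_0+it)|^2\le\frac{d^2+(t-\eta)^2}{d^2+(t+\eta)^2}. \tag{20}$$

Here we used that the right-hand side of Eq. (19) lies in $(0,\pi)$ and has cotangent $(d^2+\eta^2-s^2)/(2s\eta)$. For $s\ge s_*$ the inequality holds automatically.

Equation (19) says that the *nonstrange* phase must advance at least as much as that of a Breit–Wigner resonance of width $\Gamma$, displaced by $d$ from the center of the interval. Because Relation 2 is an equivalence, no smaller pole region follows from these assumptions. Further conditions on $W$, such as locality or reality, could reduce it.

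## IV. MASS AND WIDTH OF $T_{ccs}$

We take
$$0\le W\le4\ \text{fm}^{-2}\simeq80\ \text{MeV}. \tag{21}$$
A strange antiquark may then cost anything from the mean mesonic value to the $\Xi_c-\Lambda_c$ value, in any inner configuration. This remains a hypothesis, but it is much weaker than fixing one splitting. It contains the central splitting of Ref. [9] and all baryon entries of Table I, including the newly measured $\Omega_{cc}-\Xi_{cc}$.

We need only the pole and residue of $T_{cc}$ and, for the width, one inequality on the phase shift. Asymptotically $\phi\to Ce^{-\gamma r}$, and we use the effective-range value $C^2=2\gamma/(1-\gamma r_e)$ with $r_e=1.12$ fm.

We consider two outer potentials. For a *free* exterior, $v=0$,
$$L_0=-\gamma,\qquad Z=1-\frac{e^{-2\gamma R}}{1-\gamma r_e},\qquad N=\frac{Z}{2\gamma(1-Z)}.$$
At $R=1$ fm this gives $Z=0.143$ and $N=0.389$ fm.

The *Eckart* exterior is the tail of the solvable potential with the same $\gamma$ and $r_e$ [21]:
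$$v=-2\tau',\qquad \tau(r)=\lambda\tanh\!\Big(\lambda r-\text{artanh}\frac\gamma\lambda\Big),\qquad \lambda=\frac2{r_e}-\gamma=1.571\ \text{fm}^{-1}.$$
Here $\tau'=\lambda^2-\tau^2$ and $f_k=e^{ikr}(\tau-ik)/(\lambda-ik)$. With $\tau$ evaluated at $R$,
$$\Lambda=ik+\frac{\tau'}{\tau-ik},\qquad Z=1-e^{-2\gamma R}\,\frac{\lambda^2+\gamma^2+2\gamma\tau}{\lambda^2-\gamma^2},\qquad \phi(R)^2=\frac{2\gamma e^{-2\gamma R}(\tau+\gamma)^2}{\lambda^2-\gamma^2}. \tag{22}$$
At 1 fm the two potentials are $0$ and $-20$ MeV. The lattice potential [19] lies between them there, at about $-10$ MeV.

### A. Mass

We first take $v_s=v$ and the worst case $\sigma=ZW_+$. Table II lists values of $\kappa_+$ that satisfy Eq. (11) for the Eckart exterior. The mass is $M=M_{\rm th}-\kappa^2$.

**Table II.** Real pole for the Eckart exterior.

| $R$ [fm] | $\tau$ [fm$^{-1}$] | $Z$ | $L_0$ [fm$^{-1}$] | $N$ [fm] | $\kappa_+$ [fm$^{-1}$] | $M$ [MeV] |
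|---|---|---|---|---|---|---|
| 0.5 | 0.895 | 0.034 | 1.285 | 0.195 | 0.07 | 3977–3978 |
| 0.7 | 1.170 | 0.078 | 0.577 | 0.309 | 0.42 | 3974–3978 |
| 1.0 | 1.402 | 0.163 | 0.096 | 0.539 | 1.13 | 3952–3978 |

A compact region of radius up to 0.7 fm thus holds less than 8% of the $T_{cc}$ probability. Given $Z\le0.08$, Relation 1 removes the dependence on the shape of the potential. Equation (13) gives $\kappa_*\le0.678\ \text{fm}^{-1}$. This is below $m_\pi$, so the two-pion-exchange tail found in Ref. [19] is admissible. For every attractive, flavor-symmetric potential that falls at least this fast,
$$3969\ \text{MeV}\le M(T_{ccs})\le3978\ \text{MeV}. \tag{23}$$
We expect the neglected threshold splittings to move the end points by about 2 MeV.

This pole has no two-body width. Since $\kappa\ge-\gamma$, it is either virtual or bound by at most 1 MeV. It should appear as an enhancement at the $D^*D_s$ and $DD_s^*$ thresholds.

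**Table III.** Predictions for $T_{ccs}$.

| Mass [MeV] | Nature | Method |
|---|---|---|
| 3969–3978 | virtual or weakly bound | Eq. (23) |
| $4047\pm11$ | $\Gamma=42\pm24$ MeV | symmetries, tree level [9] |
| 4106 | above threshold | quark model [2] |
| 4156 | above threshold | heavy-quark symmetry [3] |
| 3972.9 | bound | meson exchange [4] |
| $3969\pm8$ | level below threshold | lattice QCD [5] |

Table III compares the predictions. The mass of Ref. [4] lies in our interval, but its binding by 4 MeV would require more attraction in the strange channel than in the nonstrange one. The binding energy therefore distinguishes the two descriptions. The absence of a pole in Ref. [6] does not test Eq. (23), because $T_{cc}$ itself is unbound at that pion mass [22].

### B. Width of a possible resonance

We now ask whether there can also be a resonance near the position in Eq. (1). We take $R=1$ fm, which includes all smaller compact regions.

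We assume that $L$ has no pole up to $E_1=5\ \text{fm}^{-2}\simeq100$ MeV. With $\delta(0)=\pi$, this means $\sqrt{E_1}\,R+\delta(E_1)<\pi$ for the free exterior. The condition $\delta(E_1)\le51^\circ$ suffices for both exteriors, and the effective-range formula gives $41^\circ$. The assumption would fail if the resonance found near the $D^*D^*$ threshold at heavy pion mass [23] lay below $E_1$ at the physical point.

Choose $s=E_1-E_0$ in Eq. (19). We may take $0<\vartheta<\pi$ throughout the interval, so the left-hand side is less than $\pi-\vartheta(E_0-s)$. Taking cotangents gives
$$\frac{L(E_0-s)-Q}{P}>\frac{s^2-d^2-\eta^2}{2s\eta}. \tag{24}$$

Write $k=p-iq$, so that $\eta=2pq$ and $p^2=E_r+q^2$. For $v_s=0$ we have $Q=q$ and $P=p$. For the Eckart potential, Eq. (22) gives $Q\ge q$ and $P\ge p$ when $q\le\tau$. If the right-hand side of Eq. (24) is positive, we may therefore again replace $(Q,P)$ by $(q,p)$.

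With $c=d=2$, and all quantities in powers of fm, a pole must then satisfy
$$4q^4+4(E_r-s)q^2+4s\ell q>s^2-4,\qquad s=7-E_r. \tag{25}$$
Here $\ell$ is the upper bound on $L(5-2s)$ from Eq. (10):
$$\ell_{\rm free}=-0.232+0.389\,(2s-5),\qquad \ell_{\rm Eckart}=0.072+0.540\,(2s-5).$$

For $0\le E_r\le4$ the left-hand side of Eq. (25) increases on $0\le q\le1$. Indeed, every term of its derivative is nonnegative for $s\le3.5$. For larger $s$ the derivative is at least $8(7-2s)+4s\ell$, a quadratic in $s$ with no real zero. So if Eq. (25) fails at some $q_0\le1$, every pole of that mass has $q>q_0$, and
$$\Gamma>4q_0\sqrt{E_r+q_0^2}.$$

Table IV gives the results. In the Eckart column, $\eta^2<s^2-4$ for all $q\le q_0$, as required above. That column also holds if the tail is present only in the nonstrange channel.

**Table IV.** Lower bounds on the width of any strange pole of mass $M$.

| $E_r$ [fm$^{-2}$] | $M$ [MeV] | $q_0$, free | $\Gamma$ [MeV], free | $q_0$, Eckart | $\Gamma$ [MeV], Eckart |
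|---|---|---|---|---|---|
| 1 | 3998 | 0.67 | $>64$ | 0.37 | $>31$ |
| 2 | 4018 | 0.78 | $>101$ | 0.41 | $>48$ |
| 3 | 4039 | 0.85 | $>131$ | 0.46 | $>66$ |
| 3.42 | 4047 | 0.83 | $>135$ | 0.49 | $>75$ |
| 4 | 4059 | 0.75 | $>128$ | 0.50 | $>82$ |

For example, at 4047 MeV in the Eckart case, Eq. (25) reads $4q^4-0.64q^2+17.73q>8.82$. At $q=0.49$ its left-hand side is only 8.77. For both exteriors, therefore,
$$\Gamma>75\ \text{MeV}\qquad\text{at }M=4047\ \text{MeV}, \tag{26}$$
which excludes the width in Eq. (1).

The exclusion of the central value survives moderate changes of the inputs. Lowering $r_e$ to 1.03 fm changes the two bounds at 4047 MeV to 116 and 75 MeV. Widening Eq. (21) by 10 MeV on each side replaces $s^2-4$ by $s^2-6.25$ and gives 107 and 56 MeV. The bounds do weaken quickly for larger $R$, because $W$ can then form a barrier. We make no claim for $R>1$ fm.

## V. SUMMARY

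We have studied $T_{ccs}$ with superflavor and light-flavor symmetries, treating the coupling to the meson continuum exactly. The compact region may contain arbitrary dynamics and color mixing, and flavor breaking there is restricted only by an operator inequality.

Relation 1 guarantees a real strange pole when the compact probability of $T_{cc}$ is small, and its bound is saturated. Relation 2 gives the exact set of possible complex poles. Neither is specific to charm, so both can be applied to other flavor partners with one open $S$-wave channel.

The numerical results are conditional on Eq. (21) and on the lattice effective range. If $Z\le8\%$ and the outer force is attractive and flavor symmetric, $T_{ccs}$ is a virtual or weakly bound state between 3969 and 3978 MeV, about 70 MeV below the tree-level prediction. Independently, if $R\le1$ fm and the $DD^*$ phase shift at 100 MeV does not exceed $51^\circ$, a pole at 4047 MeV must be wider than 75 MeV for both exteriors considered. We have not included a long-range one-pion-exchange force, which was not seen in Ref. [19].

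These results direct the search for $T_{ccs}$ to the $D^*D_s$ and $DD_s^*$ thresholds. They also show that a signal there would be compatible with a color-antitriplet diquark core.
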